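# Unconditional stability of LU-SGS sweeps for the solution of symmetric hyperbolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the lower-upper symmetric Gauss–Seidel (LU-SGS) method, a standard implicit solver for compressible flow. It is commonly described as unconditionally stable, but for systems in several space dimensions this has, as far as we know, never been proved. We first show that the statement is false for second order residuals: for the two-dimensional Euler equations, linearized about a generic uniform flow, the von Neumann condition fails for every time step and every number of inner sweeps. We then prove that the statement is true when the residual uses the same Rusanov flux as the sweeps. For every symmetric hyperbolic system with constant coefficients, an explicit energy is nonincreasing, whatever the dimension, the mesh, the ordering of the cells, the local time steps and the partition among processors. This gives convergence for steady, implicit and time-harmonic problems, and it extends to variable coefficients under a mesh independent bound on the time step. Finally, the block variant with characteristic splitting converges on tensor product grids in lexicographic order, but can diverge in general.

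**Key words.** LU-SGS, symmetric Gauss–Seidel, symmetric hyperbolic systems, Euler equations, finite volumes, unconditional stability.

**AMS subject classifications.** 65M12, 65F10, 65M08

## 1. Introduction

Implicit discretizations of hyperbolic systems lead to large nonsymmetric linear systems, which in three dimensions are expensive even to store. Relaxation sweeps are attractive for such problems, since they carry information across the mesh and need little memory. Stable schemes with one lower and one upper triangular factor were constructed by Jameson and Turkel [8]. Yoon and Jameson [15] introduced a different factorization, in which the flux Jacobians are split using only their spectral radii, so that the diagonal blocks are scalar. This LU-SGS method became a standard solver in aerodynamics; see Luo, Baum and Löhner [10] for a matrix-free version on unstructured meshes, and Chen and Wang [3] and Sun, Wang and Liu [14] for block variants. It is routinely described as unconditionally stable, see [7] for a recent instance.

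For a scalar equation and a matching first order residual, unconditional stability follows from M-matrix theory. For systems, block diagonal dominance holds in general only up to CFL number one, and much less is known. Elsner and Mehrmann [5] and Nabben [12] introduced generalized M- and H-matrices with Hermitian blocks to study block Jacobi and Gauss–Seidel iterations for the Euler equations. In one space dimension, Koren and van Leer [9] analyzed Gauss–Seidel smoothing, and Reusken [13] obtained sharp bounds for the symmetric block Gauss–Seidel preconditioner. On unstructured meshes, Moinier and Giles [11] gave an energy analysis of Runge–Kutta schemes with block Jacobi preconditioning. For symmetric sweeps in several dimensions, the usual tool is the numerical evaluation of Fourier symbols, see Buelow, Venkateswaran and Merkle [2] and Birken, Bull and Jameson [1].

We know of no proof or disproof of the unconditional linear stability of LU-SGS for systems whose flux Jacobians do not commute, and this is the question we answer here. We view a sweep as a Schwarz method with one cell per subdomain, in which neighbors exchange incoming and outgoing fluxes. For such methods there is a classical energy argument, see Després [4]: what leaves one subdomain enters the next. It does not apply directly to a double sweep, because each incoming flux is used twice. Our main observation is that the incoming and outgoing matrices commute once they are summed over the faces that lead to later cells. This yields a correction to the energy which restores the balance on any mesh.

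We proceed as follows. In Section 2 we define the method and show by Fourier analysis that it is unstable with second order residuals. In Section 3 we prove unconditional stability and convergence for the Rusanov residual, and then examine the block variant. Section 4 contains examples that can be worked out in closed form.

## 2. Classical LU-SGS algorithm for symmetric hyperbolic systems

We consider the system

$$
\zeta u+\sum_{\mu=1}^d\partial_\mu(A_\mu u)+Bu=f\quad\text{in }\Omega,\qquad \operatorname{Re}\zeta\ge0, \tag{2.1}
$$

where $\Omega$ is a bounded polyhedron or a torus, $u$ has values in $\mathbb C^m$, the $A_\mu$ are Hermitian and Lipschitz continuous, and $B$ is bounded. The choice $\zeta=0$ gives a steady problem, $\zeta>0$ a backward Euler step, and imaginary $\zeta$ a time-harmonic problem. We write $\|v\|_K^2:=\langle Kv,v\rangle$ for $K\succeq0$, and identify scalars with multiples of the identity.

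We divide $\Omega$ into finitely many polyhedral cells $\Omega_i$ of volume $V_i$, numbered in any order, none of which is its own neighbor. For a face $e$ of $\Omega_i$ with outward normal $n$, let

$$
A_{ie}:=\int_e\sum_\mu n_\mu A_\mu,\qquad K_{ie}^\pm:=\tfrac12(s_e\pm A_{ie})\succeq0, \tag{2.2}
$$

where $s_e>0$ is any number with $s_e\ge\|A_{ie}\|$. If $e$ separates $\Omega_i$ from $\Omega_j$, then $K_{ie}^-=K_{je}^+$, and we put $u_{ie}:=u_j$. On a boundary face we put $u_{ie}:=R_eu_i$, with a matrix $R_e$ that is dissipative in the sense that

$$
R_e^*K_{ie}^-R_e\preceq K_{ie}^+ . \tag{2.3}
$$

A face with $R_e=0$ is called *open*; reflecting walls are treated in Section 4. With $B_i:=\int_{\Omega_i}B$, and boundary data included in $f$, the Rusanov discretization of (2.1) is $\mathcal Au=f$, where

$$
(\mathcal Au)_i:=\zeta V_iu_i+\sum_e\big(K_{ie}^+u_i-K_{ie}^-u_{ie}\big)+B_iu_i . \tag{2.4}
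$$

In practice, values across the boundary and across processor interfaces are not updated during the sweeps. We therefore call *lagged* all boundary faces, together with an arbitrary set of interior faces, and we call the other faces *swept*. The faces of $\Omega_i$ fall into three sets: the lagged faces $\mathcal E_i$, the swept faces $\mathcal L_i$ shared with cells $j<i$, and the swept faces $\mathcal U_i$ shared with cells $j>i$. For local time steps $\Delta t_i\in(0,\infty]$ we define

$$
z_i:=\frac{V_i}{\Delta t_i},\qquad w_i:=z_i+\frac12\sum_es_e,\qquad (Du)_i:=(w_i+\zeta V_i)u_i,
$$

$$
(Lu)_i:=\sum_{e\in\mathcal L_i}K_{ie}^-u_{ie},\qquad (Uu)_i:=\sum_{e\in\mathcal U_i}K_{ie}^-u_{ie}.
$$

The LU-SGS algorithm computes, for $n=0,1,\ldots$, by one forward and one backward sweep,

$$
(D-L)D^{-1}(D-U)(u^{n+1}-u^n)=f-\mathcal Ru^n. \tag{2.5}
$$

The residual operator $\mathcal R$ is either $\mathcal A$ or a more accurate discretization of (2.1).

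The CFL number is $\nu:=\max_i\nu_i$, where $\nu_i:=\Delta t_i\sum_es_e/(2V_i)$. For acoustic waves with $s_e=\|A_{ie}\|$ we have $\|K_{ie}^-\|=s_e$. For $\zeta=0$, block diagonal dominance in an interior cell thus requires $\nu_i\le1$, the same restriction as for an explicit scheme.

For the Fourier analysis we take constant $A_\mu$, $B=0$, $\zeta=0$, one time step $\Delta t$, and the infinite grid $h\mathbb Z^d$ in lexicographic order. After division by $h^{d-1}$, we have $z=h/\Delta t\ge0$ and $D=w=z+\sum_\mu s_\mu$, where $s_\mu\ge\|A_\mu\|$. We also allow $k\ge1$ symmetric Gauss–Seidel iterations, started from zero, on the system $(D-L-U)(u^{n+1}-u^n)=f-\mathcal Ru^n$. The case $k=1$ is (2.5).

Suppose that the $A_\mu$ have a common eigenvector $\chi$, with $A_\mu\chi=a_\mu\chi$ and $|a_\mu|<s_\mu$. Suppose also that $\mathcal R$ multiplies the mode $\chi e^{\mathrm ij\cdot\theta}$, $j\in\mathbb Z^d$, by a smooth symbol

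$$
\hat{\mathcal R}(\theta)=\mathrm i\,a\cdot\theta+\theta^T\Theta\theta+O(|\theta|^3). \tag{2.6}
$$

The real symmetric matrix $\Theta$ is the numerical viscosity, and it vanishes for schemes of order at least two. We write $s:=(s_\mu)$ and $\bar a:=\sum_\mu a_\mu$.

**Lemma 2.1 (Amplification factor of LU-SGS).** *One time step multiplies the error in the mode $\chi e^{\mathrm ij\cdot\theta}$ by a factor $g(\theta)$ with*

$$
|g(\theta)|^2=1-2F_0\,\theta^T\Theta\theta-2(a\cdot\theta)(b\cdot\theta)+F_0^2(a\cdot\theta)^2+O(|\theta|^3), \tag{2.7}
$$

*where $b=b_1\bar a\,s+b_2a$, and the numbers $F_0>0$, $b_1>0$, $b_2\in\mathbb R$ depend only on $a,s,z,k$.*

*Proof.* Let $p:=(s+a)/2$ and $q:=(s-a)/2$, and let $\bar p,\bar q>0$ be the sums of their entries. The symbols of $L$ and $U$ are $\hat L=\sum p_\mu e^{-\mathrm i\theta_\mu}$ and $\hat U=\sum q_\mu e^{\mathrm i\theta_\mu}$. Since $w=z+\bar p+\bar q$, we obtain, up to $O(|\theta|^2)$,

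$$
t:=w-\hat L-\hat U=z+\mathrm i\,a\cdot\theta,\qquad
\hat M:=\frac{(w-\hat L)(w-\hat U)}w=M_0+\mathrm i\,M_1\cdot\theta,
$$

with

$$
M_0=z+\frac{\bar p\bar q}w,\qquad
M_1=\frac{(z+\bar p)p-(z+\bar q)q}w=\frac{\bar a\,s+(z+w)a}{2w}. \tag{2.8}
$$

The $k$ inner iterations give $g=1-\hat{\mathcal R}F(\hat M,t)$, where

$$
F(M,t):=\frac1M\sum_{l=0}^{k-1}\Big(1-\frac tM\Big)^l,\qquad
\partial_MF=-\frac k{M^2}\Big(1-\frac tM\Big)^{k-1}.
$$

Because $M_0>z\ge0$, we have $F_0:=F(M_0,z)>0$ and $b_1:=-\partial_MF(M_0,z)/(2w)>0$. Hence $F(\hat M,t)=F_0-\mathrm i\,b\cdot\theta+O(|\theta|^2)$ with $b$ of the stated form. Inserting this and (2.6) into $|g|^2=1-2\operatorname{Re}(\hat{\mathcal R}F)+|\hat{\mathcal R}F|^2$ gives (2.7). $\square$

The factorization error contributes the product $(a\cdot\theta)(s\cdot\theta)$ to (2.7). This product is in general indefinite, and only numerical viscosity can compensate for it.

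**Theorem 2.2 (Instability of LU-SGS with low dissipation residuals).** *Suppose that $\bar a\ne0$, and that there is $\xi\in\mathbb R^d$ with $a\cdot\xi=0$, $\Theta\xi=0$ and $s\cdot\xi\ne0$. Then $\sup_\theta|g(\theta)|>1$ for every $\Delta t\in(0,\infty]$ and every $k\ge1$.*

*This applies to the entropy wave of the two-dimensional Euler equations, linearized about a uniform flow with velocity $v$ and sound speed $c$, with $s_\mu=\kappa(|v_\mu|+c)$ and any $\kappa\ge1$, in each of the following cases:*

1. *$|v_1|\ne|v_2|$, and $\mathcal R$ is a scheme of the form (2.6) of order at least two;*
2. *$v_1\ne0=v_2$, and $\mathcal R$ is the first order Roe scheme without entropy fix.*

*Proof.* At $\theta=\xi+\varepsilon a$, the quadratic form in (2.7) equals

$$
-2\varepsilon\,b_1\bar a\,|a|^2(s\cdot\xi)+O(\varepsilon^2).
$$

We fix a small $\varepsilon$ for which this is positive. Then $|g(\tau(\xi+\varepsilon a))|>1$ for all small $\tau>0$.

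For the Euler equations, a constant change of variables symmetrizes the $A_\mu$ and commutes with the algorithm. The entropy wave is a common eigenvector with $a=v$. In both cases $\bar a=v_1+v_2\ne0$. We take $\xi=(-v_2,v_1)$. Then $s\cdot\xi\ne0$, since $v_1\ne v_2$ and $x\mapsto x/(|x|+c)$ is injective. In the first case $\Theta=0$. In the second, $\Theta=\frac12\operatorname{diag}(|v_1|,0)$ and $\xi=(0,v_1)$. $\square$

The first case includes central schemes with scalar or matrix fourth difference dissipation, and unlimited second order reconstruction with the Roe or Rusanov flux. Their symbols are sums of scalar multiples of functions of the $A_\mu$, and so they preserve the entropy wave.

Theorem 2.2 shows that neither smaller time steps nor more sweeps restore the von Neumann condition. The growth can be slow, however, and on a bounded mesh the growing waves may leave the domain. The theorem makes no claim about the spectral radius there.

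## 3. LU-SGS with matching fluxes on general meshes

We now take $\mathcal R=\mathcal A$ and return to an arbitrary mesh. Let

$$
C:=\sum_\mu\partial_\mu A_\mu,\qquad \gamma:=\max\{\|C\|_\infty,\|C+B\|_\infty\},
$$

and let $\sigma$ be the largest real number with $C+B+B^*\succeq2\sigma$ almost everywhere. Then $|\sigma|\le\frac32\gamma$, and $\sigma>0$ is the positivity condition of Friedrichs [6]. For constant coefficients and $B=0$ we have $\gamma=\sigma=0$. We assume throughout that

$$
\gamma=0,\qquad\text{or}\qquad\gamma\Delta t_i\le1\ \text{ for all }i. \tag{3.1}
$$

We put $\sigma_i:=0$ in the first case, and $\sigma_i:=2\sigma-4\gamma^2\Delta t_i$ in the second.

With $C_i:=\int_{\Omega_i}C=\sum_eA_{ie}$, we have $\sum_eK_{ie}^\pm=w_i-z_i\pm\frac12C_i$. Hence $\mathcal A=D-L-U-N$, where

$$
(Nx)_i:=\sum_{e\in\mathcal E_i}K_{ie}^-x_{ie}+T_ix_i,\qquad T_i:=z_i-\tfrac12C_i-B_i .
$$

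Let $x$ be the error before a step of (2.5), $y$ the error after the forward sweep, and $x^+=Gx$ the error after the backward sweep. Then

$$
Dy=Ly+Nx+Ux,\qquad Dx^+=Ly+Nx+Ux^+ . \tag{3.2}
$$

### 3.1. An energy for the double sweep

We use the following identity several times. If $K_l\succeq0$ and $K=\sum_lK_l$, then $\sum_lK_lv_l$ lies in the range of $K$, and expanding the squares shows that

$$
K\beta=\sum_lK_lv_l\quad\Longrightarrow\quad
\|\beta\|_K^2=\sum_l\|v_l\|_{K_l}^2-\sum_l\|v_l-\beta\|_{K_l}^2 . \tag{3.3}
$$

In each cell we define

$$
P_i:=\sum_{e\in\mathcal U_i}K_{ie}^+,\qquad Q_i:=\sum_{e\in\mathcal U_i}K_{ie}^-,\qquad
H_i:=\sum_{e\in\mathcal E_i}K_{ie}^++z_i-\tfrac12C_i .
$$

The matrices belonging to different faces need not commute. However, $P_i+Q_i$ is scalar, so that **$P_i$ and $Q_i$ commute**. Moreover,

$$
w_i-P_i=\sum_{e\in\mathcal L_i}K_{ie}^++H_i,\qquad
w_i-Q_i=\sum_{e\in\mathcal L_i\cup\mathcal E_i}K_{ie}^-+z_i+\tfrac12C_i . \tag{3.4}
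$$

By (3.1) we have $\|C_i\|\le z_i$. Thus $H_i$, $w_i-P_i$ and $w_i-Q_i$ are all bounded below by $z_i/2$.

Let $\beta_i(x)$ be the solution of smallest norm of $Q_i\beta_i=(Ux)_i$. It is a matrix weighted mean of $x$ over the later neighbors of $\Omega_i$. Our energy is the Hermitian form

$$
E(x):=\sum_i\Big(\|x_i\|_{H_i}^2+\frac1{w_i}\|\beta_i(x)\|_{P_iQ_i}^2\Big). \tag{3.5}
$$

A face in $\mathcal U_i$ belongs to $\mathcal L_j$ for the neighbor $j$, and $K_{ie}^-=K_{je}^+$. Hence (3.3) and (3.4) give

$$
\sum_i\|\beta_i(x)\|_{Q_i}^2=\sum_i\Big(\|x_i\|_{w_i-P_i}^2-\|x_i\|_{H_i}^2-\sum_{e\in\mathcal U_i}\|x_{ie}-\beta_i(x)\|_{K_{ie}^-}^2\Big). \tag{3.6}
$$

Since $0\preceq P_iQ_i\preceq w_iQ_i$, it follows that

$$
\frac12\sum_iz_i|x_i|^2\le E(x)\le\sum_i\|x_i\|_{w_i-P_i}^2\le\sum_iw_i|x_i|^2=:\|x\|_w^2 . \tag{3.7}
$$

**Lemma 3.1 (Energy balance of one cell).** *Let $w>0$, let $P,Q$ be commuting Hermitian matrices with $0\preceq P,Q\preceq w$, and put $q:=Q/w$. If $y=(1-q)\alpha+q\beta$ and $x=(1-q)\alpha+q\beta^+$, then*

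$$
\|y\|_P^2+\|x\|_{w-P}^2+\|\beta^+\|_{Pq}^2+\|\alpha-\beta^+\|_{(w-P)q(1-q)}^2
\le\|\alpha\|_{w-Q}^2+\|\beta^+\|_Q^2+\|\beta\|_{Pq}^2 .
$$

*Proof.* In a common orthonormal eigenbasis of $P$ and $Q$, the claim reduces to the scalar case, where $0\le q\le1$. There we have

$$
|y|^2\le(1-q)|\alpha|^2+q|\beta|^2,\qquad
|x|^2+q(1-q)|\alpha-\beta^+|^2=(1-q)|\alpha|^2+q|\beta^+|^2 .
$$

We multiply the first relation by $P$ and the second by $w-P$, and add. $\square$

**Theorem 3.2 (Energy estimate for LU-SGS).** *Assume (2.3) and (3.1), and put*

$$
r:=\max_i\frac{w_i}{|w_i+\zeta V_i|}\le1,\qquad \tilde x_i:=\Big(1+\frac{\zeta V_i}{w_i}\Big)(Gx)_i .
$$

*Then, for every $x$,*

$$
r^{-2}E(Gx)+\sum_i\sigma_iV_i|x_i|^2+\sum_i\frac{z_i^2}{8w_i}|\tilde x_i-x_i|^2\le E(x). \tag{3.8}
$$

*Proof.* We choose $\alpha_i$ with

$$
(w_i-Q_i)\alpha_i=(Ly+Nx)_i .
$$

If $z_i>0$, the matrix on the left is invertible. If $z_i=0$, then $\gamma=0$ and $T_i=0$, and the right hand side lies in its range by (3.4). Put $q_i:=Q_i/w_i$, $\beta_i:=\beta_i(x)$, $\beta_i^+:=\beta_i(x^+)$ and $\tilde y_i:=(1+\zeta V_i/w_i)y_i$. Then (3.2) reads

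$$
\tilde y_i=(1-q_i)\alpha_i+q_i\beta_i,\qquad \tilde x_i=(1-q_i)\alpha_i+q_i\beta_i^+ . \tag{3.9}
$$

We introduce

$$
S:=\sum_i\big(\|y_i\|_{P_i}^2+\|x_i^+\|_{w_i-P_i}^2\big),\qquad
\Gamma_i:=\|\alpha_i-\beta_i^+\|_{(w_i-P_i)q_i(1-q_i)}^2 .
$$

Since $|1+\zeta V_i/w_i|\ge1/r$, summing Lemma 3.1 over the cells gives

$$
r^{-2}S+\sum_i\big(\|\beta_i^+\|_{P_iq_i}^2+\Gamma_i\big)
\le\sum_i\big(\|\alpha_i\|_{w_i-Q_i}^2+\|\beta_i^+\|_{Q_i}^2+\|\beta_i\|_{P_iq_i}^2\big). \tag{3.10}
$$

We next estimate the first term on the right, beginning with the contribution of $T_i$. With $\delta_i:=\alpha_i-x_i$, expanding gives

$$
\begin{aligned}
&\|x_i\|_{z_i-C_i/2}^2+\|\alpha_i\|_{z_i+C_i/2}^2-2\operatorname{Re}\langle T_ix_i,\alpha_i\rangle\\
&\quad=\langle(C_i+B_i+B_i^*)x_i,x_i\rangle+2\operatorname{Re}\langle(C_i+B_i)x_i,\delta_i\rangle+\|\delta_i\|_{z_i+C_i/2}^2\\
&\quad\ge2\sigma V_i|x_i|^2-2\gamma V_i|x_i||\delta_i|+\tfrac12z_i|\delta_i|^2\\
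&\quad\ge\sigma_iV_i|x_i|^2+\tfrac14z_i|\delta_i|^2 .
\end{aligned} \tag{3.11}
$$

By the definition of $\alpha_i$,

$$
\|\alpha_i\|_{w_i-Q_i}^2=2\operatorname{Re}\langle(Ly+Nx)_i,\alpha_i\rangle-\|\alpha_i\|_{w_i-Q_i}^2 .
$$

We split the last term according to (3.4). On each face we use $2\operatorname{Re}\langle Kv,\alpha\rangle-\|\alpha\|_K^2\le\|v\|_K^2$, and for the remaining part we use (3.11). This gives

$$
\|\alpha_i\|_{w_i-Q_i}^2\le\sum_{e\in\mathcal L_i}\|y_{ie}\|_{K_{ie}^-}^2+\sum_{e\in\mathcal E_i}\|x_{ie}\|_{K_{ie}^-}^2+\|x_i\|_{z_i-C_i/2}^2-\sigma_iV_i|x_i|^2-\tfrac14z_i|\delta_i|^2 .
$$

We sum over the cells, using $K_{ie}^-=K_{je}^+$ on interior faces and (2.3) on boundary faces, and obtain

$$
\sum_i\|\alpha_i\|_{w_i-Q_i}^2\le\sum_i\Big(\|y_i\|_{P_i}^2+\|x_i\|_{H_i}^2-\sum_{e\text{ open}}\|x_i\|_{K_{ie}^+}^2-\sigma_iV_i|x_i|^2-\tfrac14z_i|\delta_i|^2\Big).
$$

Inserting this inequality, and (3.6) for $x^+$, into (3.10), we arrive at

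$$
(r^{-2}-1)S+E(x^+)+\sum_i\sigma_iV_i|x_i|^2+\mathcal D\le E(x), \tag{3.12}
$$

where

$$
\mathcal D:=\sum_i\Big(\Gamma_i+\tfrac14z_i|\delta_i|^2+\sum_{e\in\mathcal U_i}\|x_{ie}^+-\beta_i^+\|_{K_{ie}^-}^2+\sum_{e\text{ open}}\|x_i\|_{K_{ie}^+}^2\Big).
$$

By (3.7) we have $S\ge E(x^+)$, so the first two terms in (3.12) add up to at least $r^{-2}E(x^+)$.

Finally, $\tilde x_i-\alpha_i=q_i(\beta_i^+-\alpha_i)$. The commuting matrices in $\Gamma_i$ satisfy $w_i-P_i\succeq z_i/2$, $1-q_i\succeq z_i/(2w_i)$ and $q_i\succeq q_i^2$. Using also $z_i\le w_i$, we get

$$
\Gamma_i+\tfrac14z_i|\delta_i|^2\ge\frac{z_i^2}{4w_i}\big(|\tilde x_i-\alpha_i|^2+|\alpha_i-x_i|^2\big)\ge\frac{z_i^2}{8w_i}|\tilde x_i-x_i|^2 ,
$$

which proves (3.8). $\square$

### 3.2. Unconditional stability and convergence

We denote by $\|x\|^2:=\sum_iV_i|x_i|^2$ the squared $L^2$ norm, and by $\rho(G)$ the spectral radius. The following theorem is our main result.

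**Theorem 3.3 (Unconditional stability and convergence of LU-SGS).** *Let $\gamma=0$, for example let the $A_\mu$ be constant and $B=0$. The following statements hold for every mesh, every numbering, every set of lagged faces, all boundary conditions (2.3), and all time steps $\Delta t_i\in(0,\infty]$.*

1. *We have $E(Gx)\le r^2E(x)$ and $\rho(G)\le r\le1$. If $\zeta\ne0$, then $r<1$ and the method converges.*
2. *If $\Delta t_i=\Delta t<\infty$ for all $i$, then $\|G^nx\|\le\sqrt{1+\nu}\,\|x\|$ for all $n$.*
3. *If $s_e\ge\kappa\|A_{ie}\|$ on all faces, with $\kappa>1$, then for all $n$ and all time steps*
$$
\|G^nx\|_w\le3\Big(\frac{2\kappa}{\kappa-1}\Big)^{5/2}\|x\|_w .
$$
4. *If $\zeta=0$, all $\Delta t_i$ are finite, and $\mathcal Au=f$ is solvable, then the iterates converge to a solution from every initial guess.*
5. *Let $\zeta=0$ and $s_e>\|A_{ie}\|$ on all faces. If every cell is connected through swept faces to a cell with an open face, then $\rho(G)<1$, also for infinite time steps.*

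*Proof.* (1) The energy inequality follows from (3.8). If all $z_i>0$, then $E^{1/2}$ is a norm, and so $\rho(G)\le r$. The general case follows because $G$ and $r$ depend continuously on $z_i\ge0$. If $\zeta\ne0$, then $|w_i+\zeta V_i|>w_i$, since $\operatorname{Re}\zeta\ge0$.

(2) Here $H_i\succeq z_i$ and $w_i=(1+\nu_i)z_i$. Hence $\|x\|^2\le\Delta t\,E(x)\le(1+\nu)\|x\|^2$, and we apply (1).

(3) Let $\epsilon:=(\kappa-1)/(2\kappa)$, so that $\epsilon s_e\preceq K_{ie}^\pm\preceq(1-\epsilon)s_e$. Estimating face by face gives $|\langle Lv,v\rangle|\le(1-\epsilon)\|v\|_w^2$, and the same bound for $U$. With $\|v\|_*^2:=\sum_i|v_i|^2/w_i$, it follows that

$$
\epsilon\|v\|_w\le\|(D-L)v\|_*,\qquad \epsilon\|v\|_w\le\|(D-U)v\|_* .
$$

The identity (3.3) implies $|\sum_lK_lv_l|^2\le\|K\|\sum_l\|v_l\|_{K_l}^2$. Summing over the faces as before, we find $\|Ly\|_*\le\|y\|_w$ and $\|Nx\|_*^2\le E(x)$. Moreover $\epsilon Q_i\preceq P_i$, so that $\epsilon Q_i^2\preceq P_iQ_i$ and $\|Ux\|_*^2\le\epsilon^{-1}E(x)$. The two equations in (3.2) now give

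$$
\|y\|_w\le2\epsilon^{-3/2}E(x)^{1/2},\qquad \|Gx\|_w\le3\epsilon^{-5/2}E(x)^{1/2}.
$$

We apply the second bound to $G^{n-1}x$, and use $E(G^{n-1}x)\le E(x)\le\|x\|_w^2$.

(4) Since $E^{1/2}$ is a norm, $G$ is power bounded. If $Gx=\lambda x$ with $x\ne0$ and $|\lambda|=1$, then $E(Gx)=E(x)$, and (3.8) forces $Gx=x$. Thus $1$ is the only possible eigenvalue on the unit circle, and it is semisimple. Therefore $G^n$ converges to a projection onto $\ker(I-G)=\ker\mathcal A$.

(5) Let $Gx=\lambda x$ with $|\lambda|=1$. Then $\mathcal D=0$ by (3.12). All $K_{ie}^\pm$ are now positive definite. Consider a cell with $\mathcal U_i\ne\emptyset$, so that $q_i\succ0$. If $z_i=0$ and all its faces belong to $\mathcal U_i$, then $q_i=1$. Otherwise $w_i-P_i$ and $1-q_i$ are positive definite by (3.4), and $\Gamma_i=0$ gives $\alpha_i=\beta_i^+$. In both cases (3.9) yields $x_i^+=\beta_i^+$.

The third term in $\mathcal D$ then shows that $x^+=\lambda x$ has no jump across any swept face. The fourth term shows that $x$ vanishes in every cell with an open face. Hence $x=0$, and together with (1) this gives $\rho(G)<1$. $\square$

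The bound $\rho(G)\le r$ cannot be improved in this generality. For constant coefficients on a uniform periodic grid, with one time step and all faces lagged, constant vectors are eigenvectors with eigenvalue $w_i/(w_i+\zeta V_i)$.

For variable coefficients, (2.5) treats the lower order terms explicitly, and we need a bound on the time step. This bound does not involve the mesh, so the CFL number may still tend to infinity under refinement.

**Theorem 3.4 (Stability and convergence for variable coefficients).** *Let $\gamma>0$, and let the mesh, the numbering, the lagged faces and the boundary conditions (2.3) be arbitrary. If $\Delta t_i=\Delta t\le1/\gamma$ for all $i$, then*

$$
\|G^nx\|\le\sqrt{2(1+\nu)}\;e^{7\gamma n\Delta t}\,\|x\| .
$$

*If $\sigma>0$, then for all local time steps $\Delta t_i\le\sigma/(4\gamma^2)$ the method converges, with*

$$
E(Gx)\le\Big(1-\sigma\min_i\frac{\Delta t_i}{1+\nu_i}\Big)E(x).
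$$

*Proof.* In the first case $\sigma_i\ge-7\gamma$, and (3.7) gives $\frac12\|x\|^2\le\Delta t\,E(x)\le(1+\nu)\|x\|^2$. Hence (3.8) yields $E(Gx)\le(1+14\gamma\Delta t)E(x)$, and the bound follows.

In the second case $\gamma\Delta t_i\le\frac38$, so (3.1) holds, and $\sigma_i\ge\sigma$. We insert $V_i=w_i\Delta t_i/(1+\nu_i)$ into (3.8) and use $E(x)\le\|x\|_w^2$. Since $E^{1/2}$ is a norm, the method converges. $\square$

### 3.3. Block LU-SGS with characteristic splitting

Block variants such as [3] use a less dissipative flux and keep the full diagonal blocks. For constant $A_\mu$ and $B=0$, this amounts to replacing (2.2) and $D$ by

$$
K_{ie}^\pm:=\tfrac12\big(|A_{ie}|\pm A_{ie}\big),\qquad D_i:=\zeta V_i+\sum_eK_{ie}^+ . \tag{3.13}
$$

We take all boundary faces open, all interior faces swept, and $\mathcal R=\mathcal A$. Then $\mathcal A=D-L-U$, and (2.5) is the symmetric block Gauss–Seidel method for the upwind scheme. The commutation property of Section 3.1 is lost in general, but a version of it survives on structured grids.

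**Theorem 3.5 (Convergence of the block method on tensor product grids).** *On a tensor product grid of a box, in any dimension and with lexicographic numbering, the block method (3.13) converges for every $\zeta>0$.*

*Proof.* Let $A_\mu^\pm:=\frac12(|A_\mu|\pm A_\mu)$. Let $S_{i\mu}$ be the area of a face of $\Omega_i$ orthogonal to direction $\mu$; it is the same for the neighbors $i\pm e_\mu$. With zero values outside the box,

$$
(Ly)_i=\sum_\mu S_{i\mu}A_\mu^+y_{i-e_\mu},\qquad (Ux)_i=\sum_\mu S_{i\mu}A_\mu^-x_{i+e_\mu} .
$$

We have $D_i=D_i^++D_i^-$, where $D_i^\pm:=\frac12\zeta V_i+\sum_\mu S_{i\mu}A_\mu^\pm\succ0$.

Suppose that $Gx=\lambda x$ with $|\lambda|\ge1$, and define $\alpha_i,\beta_i$ by $D_i^+\alpha_i=(Ly)_i$ and $D_i^-\beta_i=(Ux)_i$. Then

$$
D_iy_i=D_i^+\alpha_i+D_i^-\beta_i,\qquad D_ix_i=\lambda^{-1}D_i^+\alpha_i+D_i^-\beta_i .
$$

In each cell, a congruence transforms $D_i$ into the identity and $D_i^\pm$ into diagonal matrices, whose corresponding entries $p,q>0$ satisfy $p+q=1$. In these coordinates, each component of $y_i$ and of $x_i$ has squared modulus at most $(p|\alpha|+q|\beta|)^2\le p|\alpha|^2+q|\beta|^2$. Therefore

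$$
\|y_i\|_{D_i^+}^2+\|x_i\|_{D_i^-}^2\le\|\alpha_i\|_{D_i^+}^2+\|\beta_i\|_{D_i^-}^2 .
$$

We apply (3.3), attaching the zero vector to the weight $\frac12\zeta V_i$. The sum of the right hand sides is then at most

$$
\sum_i\Big(\|y_i\|_{D_i^+}^2+\|x_i\|_{D_i^-}^2-\tfrac12\zeta V_i\big(|y_i|^2+|x_i|^2\big)\Big).
$$

Hence $x=0$. $\square$

In contrast to Theorem 3.3, this result does not extend to all meshes and numberings.

**Theorem 3.6 (Divergence of the block method).** *Let $d=3$, $m=2$, and*

$$
A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_2=\begin{pmatrix}3&0\\0&1\end{pmatrix},\qquad A_3=\eta Y,\qquad Y=\begin{pmatrix}75&0\\0&33\end{pmatrix}.
$$

*Take the periodic mesh of $3\times2\times160$ unit cubes, numbered layer by layer. In each layer, number the first row from left to right, and then the second row from right to left. For every sufficiently small $\eta>0$, the block method (3.13) has $\rho(G)>1$ for all sufficiently small $\zeta\ge0$.*

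*Proof.* By continuity it suffices to treat $\zeta=0$. We have $G=I-M^{-1}\mathcal A$, with

$$
M=M(\eta)=\mathcal A+LD^{-1}U,\qquad \mathcal A=\mathcal A_0+\eta\mathcal A_1,
$$

where $\mathcal A_1$ is $Y$ times the backward difference in the third direction.

Let $X$ be the space of vectors that are constant in each layer. Then $\mathcal A_0X=0$, and

$$
\operatorname{Re}\langle\mathcal A_0u,u\rangle=\tfrac12\sum_e\|u_i-u_{ie}\|_{|A_{ie}|}^2 ,
$$

where each face within a layer is counted once. Since $A_1$ and $A_2$ are invertible, $\ker\mathcal A_0=\ker\mathcal A_0^*=X$. Thus $\mathcal A_0$ restricts to an invertible map $\mathcal A_0'$ of $X^\perp$. Denoting compression to $X$ by a subscript, we obtain, as $\eta\to0$ and locally uniformly in $\lambda$,

$$
\eta^{-\dim X}\det(\mathcal A-\eta\lambda M)\longrightarrow\det\mathcal A_0'\,\det\big(\mathcal A_1-\lambda M(0)\big)_X . \tag{3.14}
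$$

At $\eta=0$ the layers decouple, and $D_i=I+A_2$. Let $P_i,Q_i$ again be the sums of $K_{ie}^+,K_{ie}^-$ over $\mathcal U_i$. They are the block column sums of $L$ and the block row sums of $U$, respectively. In each layer, the compression of $M(0)$ is therefore $\overline M/6$, where $\overline M:=\sum_{i=1}^6P_iD_i^{-1}Q_i$. With $\Pi_\pm:=\frac12(I\pm A_1)$, the six cells contribute as follows.

| $i$ | $P_i$ | $Q_i$ | $16\,P_iD_i^{-1}Q_i$ |
|---|---|---|---|
| 1 | $A_2+I$ | $A_2+I$ | $\operatorname{diag}(64,32)$ |
| 2 | $A_2+\Pi_+$ | $A_2+\Pi_-$ | $\left(\begin{smallmatrix}47&-1\\1&17\end{smallmatrix}\right)$ |
| 3 | $A_2$ | $A_2$ | $\operatorname{diag}(36,8)$ |
| 4 | $I$ | $I$ | $\operatorname{diag}(4,8)$ |
| 5 | $\Pi_-$ | $\Pi_+$ | $\left(\begin{smallmatrix}-1&-1\\1&1\end{smallmatrix}\right)$ |
| 6 | $0$ | $0$ | $0$ |

Their sum gives the nonsymmetric matrix

$$
\overline M=\frac18\begin{pmatrix}75&-1\\1&33\end{pmatrix},
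$$

and $Y^{-1}\overline M$ has the eigenvalues $\frac18(1\pm\mathrm i/\sqrt{2475})$. On the Fourier mode $\theta=2\pi/160$ in the third direction, $\mathcal A_1$ acts as $(1-e^{-\mathrm i\theta})Y$. The nonzero polynomial on the right of (3.14) thus has the root

$$
\lambda_0=\frac{48\,(1-e^{-\mathrm i\theta})}{1-\mathrm i/\sqrt{2475}},\qquad
\arg\lambda_0=\frac\pi2-\frac\pi{160}+\arctan\frac1{\sqrt{2475}} .
$$

Since $\pi/160<0.02<\arctan(1/\sqrt{2475})$, we have $\operatorname{Re}\lambda_0<0$. By Hurwitz's theorem, $G$ has an eigenvalue $1-\eta\lambda_0+o(\eta)$, whose modulus exceeds one for small $\eta>0$. $\square$

For $\zeta>0$, the matrix in this example has positive definite diagonal blocks, negative semidefinite off-diagonal blocks, and positive definite block row and column sums. This is the sign structure studied in [5, 12], and by itself it therefore does not guarantee convergence of the symmetric sweep.

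## 4. Examples

### 4.1. Euler equations on a Cartesian grid

We take a flow at Mach number $\frac12$ along the first axis, with $v=(\frac12,0)$, $c=1$, $\kappa=1$, $\Delta t=\infty$ and $k=1$. Then (2.8) gives $M_0=\frac35$ and $M_1=(\frac25,\frac1{10})$. For $k=1$ we have $F_0=1/M_0$ and $b=M_1/M_0^2$. For the entropy wave, (2.7) becomes

$$
|g(\theta)|^2=1-\tfrac5{36}\,\phi(\theta)+O(|\theta|^3),
$$

with the following quadratic forms.

| Residual | $\phi(\theta)$ | Directions of growing long waves |
|---|---|---|
| order at least two | $3\theta_1^2+2\theta_1\theta_2$ | $-\frac23<\theta_1/\theta_2<0$ |
| first order Roe | $9\theta_1^2+2\theta_1\theta_2$ | $-\frac29<\theta_1/\theta_2<0$ |
| first order Rusanov | $21\theta_1^2+2\theta_1\theta_2+12\theta_2^2$ | none |

The cross term comes from the factorization and is the same in all three cases. Only the Rusanov residual has viscosity across the stream to control it, in agreement with Theorems 2.2 and 3.3.

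### 4.2. Reflecting walls on unstructured meshes

For the symmetrized Euler equations, consider a slip wall parallel to the uniform flow, and let $R_e$ reverse the normal velocity. Then $R_e$ is unitary and $R_e^*A_{ie}R_e=-A_{ie}$, so (2.3) holds with equality. Suppose that the mesh is connected, all interior faces are swept, one boundary face is open, and $s_e>\|A_{ie}\|$. By Theorem 3.3(5), LU-SGS converges at infinite CFL number for every numbering, even though the wall condition is treated explicitly.

The same argument applies to homogeneous acoustics, Maxwell's equations and velocity-stress elastodynamics. In symmetric form the matrices $A_{ie}$ are block off-diagonal, and $R_e=\pm\operatorname{diag}(I,-I)$ gives the usual reflecting conditions. For $\zeta=\mathrm i\omega$ with real $\omega\ne0$, Theorem 3.3(1) yields

$$
\rho(G)\le\max_i\big(1+\omega^2V_i^2/w_i^2\big)^{-1/2}<1 .
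$$

The double sweep thus converges for the Rusanov discretization at every nonzero frequency, also in a closed cavity, where the only damping is that of the numerical flux.

## 5. Conclusions

Whether LU-SGS is unconditionally stable depends on the residual. With the Rusanov residual it is, for all symmetric hyperbolic systems with constant coefficients, on arbitrary meshes and for arbitrary numberings and parallel partitions. The same energy gives convergence for Friedrichs systems with variable coefficients, under a mesh independent bound on the time step. With the usual second order residuals, the von Neumann condition fails for the Euler equations at every time step. We also showed that the scalar dissipation matters, since the block method with characteristic splitting converges on lexicographically ordered tensor product grids but not in general.

Our analysis is linear, and for variable coefficients it uses Jacobians evaluated on the faces. It does not cover viscous terms, nor residuals whose numerical viscosity is positive definite but smaller than that of the sweeps. Whether the energy (3.5) has an analogue based on a convex entropy for nonlinear systems remains open.
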